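\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\lra{\longrightarrow}

\begin{document}

\title[ASSOCIATED PRIMES OF GRADED COMPONENTS VIA DUALITY]
{ASSOCIATED PRIMES OF GRADED COMPONENTS OF LOCAL COHOMOLOGY VIA DUALITY}
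\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a standard graded
Noetherian ring $R$, and let $f$ be its finiteness dimension relative to
$R_+$. Brodmann, Katzman and Sharp described $\Ass_{R_0}(H^f_{R_+}(M)_n)$
for $n\ll0$ in terms of the depths of $M$ on $\Proj(R)$, when $R$ is a
homomorphic image of a regular ring. The first aim of this paper is to
give a short proof of their theorem. We dualize a complex of free
modules and apply the Auslander--Buchsbaum formula twice. The proof does
not use Grothendieck's Finiteness Theorem, and it also establishes that
the set in question is eventually constant. A completion then removes
the hypothesis on $R$.

The same authors determined the associated primes of every component of
$H^3_{R_+}(R)$ in Singh's example. Our second aim is to give a short
proof of that theorem too, without Gr\"obner bases or the evaluation of
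any determinant.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}\label{in}

Throughout, $R=\bigoplus_{n\ge0}R_n$ is a commutative Noetherian graded
ring with $R=R_0[R_1]$, its irrelevant ideal is $R_+$, and $M$ is a
finitely generated graded $R$-module. We write $\N$ for the set of
positive integers and $\Proj(R)$ for the set of graded primes of $R$
which do not contain $R_+$. Put
$$
f:=f_{R_+}(M)=\inf\{i\in\N: H^i_{R_+}(M)\text{ is not finitely generated}\}
$$
and, with the convention that the zero module has depth $\infty$,
$$
\delta(\fp):=\depth M_\fp+\height\big((\fp+R_+)/\fp\big)
\qquad(\fp\in\Proj(R)).
$$

Suppose that $M$ is not $R_+$-torsion. M. Brodmann and M. Hellus
\cite[Proposition 5.6]{BH} proved that $\Ass_{R_0}(H^f_{R_+}(M)_n)$ does
not depend on $n$ for $n\ll0$. The main theorem of Brodmann, M. Katzman
and R. Y. Sharp \cite[Theorem 1.8]{BKS} says that, if $R$ is a
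homomorphic image of a regular ring, then
\begin{equation}\label{main}
\Ass_{R_0}(H^f_{R_+}(M)_n)=
\{\fp\cap R_0:\fp\in\Proj(R),\ \delta(\fp)=f\}
\quad\text{for all }n\ll0 .
\end{equation}
Their proof, which is the only one we have found in the literature,
treats the two inclusions separately and uses three inductions. It relies
on Grothendieck's Finiteness Theorem, the theorem of Brodmann and Hellus,
a flat extension with algebraically closed residue field, and a lifting
theorem of Brodmann.

In \S\ref{ab} we prove \eqref{main} without any of these. We may take $R$
to be a polynomial ring in $r$ variables over a regular ring. Let $\fp_0$
be a prime of $R_0$ of height $h$, and consider
$$
K=\Ext_R^{h+r-f}(M,R(-r)).
$$
The Auslander--Buchsbaum formula over $R_0$ shows that, for $n\gg0$, the
prime $\fp_0$ is \emph{associated} to $H^f_{R_+}(M)_{-n}$ exactly when it
lies in the \emph{support} of $K_n$. As $K$ is finitely generated, this
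happens exactly when $K_\fp\ne0$ for some $\fp\in\Proj(R)$ over $\fp_0$.
The same formula over $R$ turns the last condition into $\delta(\fp)=f$.
Thus both inclusions, and the stability, are obtained together. Afterwards
we deduce that \eqref{main} holds with no hypothesis on $R$; only for this
supplement do we quote \cite{BH}.

The tools are classical. The use of $\Ext$ modules to relate negative
twists to depth is the idea of Serre's proof \cite{Se} of the
Enriques--Severi--Zariski lemma, and Lemma \ref{base} is a simple case of
the Auslander--Buchsbaum formula for complexes (see \cite{F}). The closest
work in method is that of M. Chardin, J.-P. Jouanolou and A. Rahimi
\cite{CJR}, who combine duality with stability results for graded
components to prove tameness over base rings of dimension at most two.
The reduction to a polynomial ring and the height computation in the proof
of Theorem \ref{first} are as in \cite{BKS}.

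In \S\ref{se} we turn to the example of A. K. Singh \cite[\S4]{Si},
$$
R'=\Z[X,Y,Z,U,V,W]/(XU+YV+ZW),
$$
in which $X,Y,Z$ have degree $0$ and $U,V,W$ have degree $1$. The second
main theorem of \cite{BKS} states that
$$
\Ass_{R'_0}(H^3_{R'_+}(R')_{-d})=
\{(X,Y,Z)\}\cup\{(p,X,Y,Z):p\in\Pi(d-2)\}\quad\text{for }d\ge3,
$$
where $\Pi(m)$ is the set of prime numbers which divide at least one of
$\binom m0,\dots,\binom mm$. It is proved there by means of Gr\"obner
bases and van Zeipel's formula for a determinant of binomial
coefficients. We show that one square matrix controls the torsion, and
we find the characteristics in which it is singular by two applications
of the binomial theorem. The map involved is the one used in \cite{BKS},
and it has been studied over $\Z$ by L. Liu \cite{L}. In positive
characteristic, the statement of Lemma \ref{square} is equivalent to a
special case of W. L. Griffith's theorem \cite{G} on line bundles on the
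flag variety of $\mathrm{SL}_3$; see Z. Gao and C. Raicu
\cite[Theorem 1.1]{GR}. We prove it directly.

\section{\bf Duality at the finiteness dimension}\label{ab}

\begin{ntn}\label{not1}
We keep the notation of \S\ref{in}. For a complex $P$ of modules over a
ring $A$, we write $P^*:=\Hom_A(P,A)$. The residue field of a prime
$\fp_0$ of $R_0$ is denoted by $\kappa(\fp_0)$, and a prime $\fp$ of $R$
\emph{lies over} $\fp_0$ if $\fp\cap R_0=\fp_0$.

Let $N\ne0$ be a finitely generated module over a regular local ring $B$.
Then $\pd N$ is finite and equals $\dim B-\depth N$, by the theorems of
Auslander, Buchsbaum and Serre \cite[1.3.3, 2.2.7]{BrH}. Nakayama's Lemma,
applied to a minimal free resolution, shows that $\pd N$ is the largest
$j$ with $\Ext^j_B(N,B)\neq0$. We use these facts in the form
\begin{equation}\label{AB}
\depth N=\inf\{i\in\Z:\Ext_B^{\dim B-i}(N,B)\ne0\},
\end{equation}
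which is also correct for $N=0$.
\end{ntn}

The first lemma converts a question about associated primes into one
about non-vanishing.

\begin{lem}\label{base}
Let $(A,\fm)$ be a regular local ring of dimension $h$, let $s\in\Z$, and
let $P$ be a complex of finitely generated free $A$-modules with
$H_j(P)=0$ for all $j>s$. Then $H^j(P^*)=0$ for all $j>s+h$, and
$$
H^{s+h}(P^*)\ne0\iff\fm\in\Ass_AH_s(P).
$$
\end{lem}

\begin{proof}
If $h=0$, this is duality for vector spaces. Let $h>0$. The complex
$\cdots\to P_{s+1}\to P_s$ is a free resolution of
$N:=\Coker(P_{s+1}\to P_s)$, so that $H^{s+l}(P^*)=\Ext^l_A(N,A)$ for
$l>0$. By \eqref{AB}, this module is zero for $l>h$, and it is non-zero
for $l=h$ exactly when $\fm\in\Ass_AN$. Finally, there is an exact
sequence $0\to H_s(P)\to N\to P_{s-1}$, and $\fm\notin\Ass_AP_{s-1}$.
Hence $\fm\in\Ass_AN$ if and only if $\fm\in\Ass_AH_s(P)$.
\end{proof}

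The other two lemmas are well known; we include their proofs.

\begin{lem}\label{dual}
Let $R=A[X_1,\dots,X_r]$, where $A=R_0$, $r\ge1$ and each $X_i$ has degree
$1$. Set $K^j:=\Ext^j_R(M,R(-r))$. For each $n\in\Z$ there is a complex $P$
of finitely generated free $A$-modules such that
$$
H_{r-i}(P)\cong H^i_{R_+}(M)_{-n}\quad\text{and}\quad
H^j(P^*)\cong K^j_n\qquad\text{for all }i,j\in\Z.
$$
\end{lem}

\begin{proof}
The \v Cech complex of $R$ on $X_1,\dots,X_r$ is a flat resolution of
$E:=H^r_{R_+}(R)$, which is the free $A$-module on the monomials
$X_1^{-a_1}\cdots X_r^{-a_r}$ with all $a_i>0$ (see \cite[12.4.1]{BS}).
So, if $L$ is a resolution of $M$ by finitely generated graded free
$R$-modules, then
$$
H^i_{R_+}(M)\cong\Tor^R_{r-i}(M,E)\cong H_{r-i}(L\otimes_RE)
$$
as graded modules. Take $P:=(L\otimes_RE)_{-n}$. For each $m\in\Z$, the
multiplication pairing
\begin{equation}\label{pair}
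R_m\times E_{-m-r}\lra E_{-r}\cong A
\end{equation}
is perfect, because the monomial bases are dual to each other. Each term
of $L$ is a finite direct sum of shifts of $R$. Therefore the evaluation
pairing $\Hom_R(L,R(-r))_n\times P\to E_{-r}$ identifies $P^*$ with the
complex $\Hom_R(L,R(-r))_n$, whose cohomology modules are the $K^j_n$.
\end{proof}

\begin{lem}\label{supp}
If $K$ is a finitely generated graded $R$-module, then
$$
\Supp_{R_0}K_n=\{\fp\cap R_0:\fp\in\Proj(R)\cap\Supp_RK\}
\quad\text{for all }n\gg0.
$$
\end{lem}

\begin{proof}
For large $n$ we have $K_{n+1}=R_1K_n$. Hence the closed sets
$\Supp_{R_0}K_n$ eventually decrease, and so are eventually constant. By
Nakayama's Lemma, $\fp_0$ belongs to the constant value if and only if
$\overline K:=K\otimes_{R_0}\kappa(\fp_0)$ is non-zero in all large
degrees, that is, if and only if no power of $R_+$ annihilates
$\overline K$. This means that some minimal prime of the support of
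$\overline K$ over $R\otimes_{R_0}\kappa(\fp_0)$ fails to contain the
irrelevant ideal. Such minimal primes are graded, and the primes of this
support correspond to the members of $\Supp_RK$ over $\fp_0$. The claim
follows.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{first}
Assume that $R$ is a homomorphic image of a regular ring, and let $t\in\N$
with $t\le f$. Then $\delta(\fp)\ge t$ for all $\fp\in\Proj(R)$, and
$$
\Ass_{R_0}(H^t_{R_+}(M)_{-n})=
\{\fp\cap R_0:\fp\in\Proj(R),\ \delta(\fp)=t\}\quad\text{for all }n\gg0.
$$
In particular, if $M$ is not $R_+$-torsion, then $f$ is finite and
\eqref{main} holds.
\end{thm}

\begin{proof}
The ring $R_0=R/R_+$ is an image of a regular ring $A$, so $R$ is a graded
quotient of some $A[X_1,\dots,X_r]$ with $r\ge1$. Regarding $M$ as a module
over this polynomial ring changes neither its graded local cohomology
\cite[13.1.6]{BS} nor the function $\delta$ on its support, and outside
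the support $\delta=\infty$. Associated primes over $A$ are the inverse
images of those over $R_0$. We may therefore assume that
$R=A[X_1,\dots,X_r]$, and use the modules $K^j$ of Lemma \ref{dual}.

Only finitely many $K^j$ are non-zero. Indeed, for $j\geq1$ the set of
primes $\fp$ with $\pd M_\fp\ge j$ is closed, being the non-free locus of a
syzygy of $M$. These sets decrease and have empty intersection, so one of
them is empty. Also $H^i_{R_+}(M)$ is finitely generated for $i<t$. Thus,
for all $n\gg0$,
\begin{itemize}
\item[(a)] $H^i_{R_+}(M)_{-n}=0$ for every $i<t$, and
\item[(b)] the equality of Lemma \ref{supp} holds for every $K^j$.
\end{itemize}
Fix such an $n$, and then any $\fp_0\in\Spec(A)$. Put $h:=\height\fp_0$.

Let $\fp\in\Proj(R)$ lie over $\fp_0$. The localization of $R$ at the prime
$\fp+R_+=\fp_0R+R_+$ is a regular local ring of dimension $h+r$, and so a
catenary domain. Hence $\height((\fp+R_+)/\fp)=h+r-\height\fp$, and
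\eqref{AB} for $R_\fp$ gives
\begin{equation}\label{delta}
\delta(\fp)=\inf\{i\in\Z:\fp\in\Supp_RK^{h+r-i}\}.
\end{equation}

Now localize the complex $P$ of Lemma \ref{dual} at $\fp_0$. By (a), Lemma
\ref{base} applies with $s=r-t$. It shows that
$\fp_0\notin\Supp_AK^{h+r-i}_n$ for $i<t$. By (b) and \eqref{delta}, this
says that $\delta(\fp)\ge t$ for every $\fp\in\Proj(R)$ over $\fp_0$. The
second assertion of Lemma \ref{base}, followed by (b) and \eqref{delta},
then gives
\begin{align*}
\fp_0\in\Ass_A(H^t_{R_+}(M)_{-n})
&\iff\fp_0\in\Supp_AK_n^{h+r-t}\\
&\iff\text{some $\fp\in\Proj(R)$ over $\fp_0$ is in }\Supp_RK^{h+r-t}\\
&\iff\text{some $\fp\in\Proj(R)$ over $\fp_0$ has }\delta(\fp)=t.
\end{align*}

Finally, if $M$ is not $R_+$-torsion, then $\delta(\fp)<\infty$ for some
$\fp\in\Proj(R)$. So $f$ is finite, and we can take $t=f$.
\end{proof}

This completes the proof of the theorem as stated in \cite{BKS}. It is
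easy to go further.

\begin{cor}\label{general}
Let $R_0$ be an arbitrary Noetherian ring, and suppose that $M$ is not
$R_+$-torsion. Then $f$ is finite and \eqref{main} holds.
\end{cor}

\begin{proof}
Let $t\in\N$ with $t\le f$, and fix $\fp_0\in\Spec(R_0)$. Let $(A,\fm)$ be
the completion of $(R_0)_{\fp_0}$, and set $\widehat R:=R\otimes_{R_0}A$
and $\widehat M:=M\otimes_{R_0}A$. By Cohen's Structure Theorem,
$\widehat R$ is an image of a regular ring. Flat base change
\cite[13.1.8]{BS} gives
$H^i_{\widehat R_+}(\widehat M)\cong H^i_{R_+}(M)\otimes_{R_0}A$ as graded
modules, so $t\le f_{\widehat R_+}(\widehat M)$. Moreover, for any
$R_0$-module $N$,
$$
\Hom_A(A/\fm,N\otimes_{R_0}A)\cong\Hom_{R_0}(R_0/\fp_0,N)\otimes_{R_0}A,
$$
so that $\fm\in\Ass_A(N\otimes_{R_0}A)$ if and only if
$\fp_0\in\Ass_{R_0}N$.

Since $\widehat R/\fm\widehat R=R\otimes_{R_0}\kappa(\fp_0)$, the members
$\widehat\fp$ of $\Proj(\widehat R)$ over $\fm$ correspond bijectively to
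the members $\fp$ of $\Proj(R)$ over $\fp_0$. This correspondence preserves
$\delta$. For the height in the definition of $\delta$ is computed in the
common fibre ring, and the depth is unchanged because
$R_\fp\to\widehat R_{\widehat\fp}$ is flat and local with closed fibre a
field \cite[1.2.16]{BrH}.

Theorem \ref{first} for $\widehat M$ now shows that $\delta(\fp)\ge t$ for
all $\fp\in\Proj(R)$ over $\fp_0$, with equality for some such $\fp$ if and
only if $\fp_0\in\Ass_{R_0}(H^t_{R_+}(M)_n)$ for all $n\ll0$. As before,
$f$ must be finite. Take $t=f$. The bound on $n$ can be chosen
independently of $\fp_0$, since $\Ass_{R_0}(H^f_{R_+}(M)_n)$ is constant
for $n\ll0$ by \cite[Proposition 5.6]{BH}.
\end{proof}

\begin{note}
The components of $H^f_{R_+}(M)$ are finitely generated and vanish in large
degrees \cite[15.1.5]{BS}, so infinitely many of negative degree are
non-zero. Hence the set in \eqref{main} is not empty, and
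$f=\min\{\delta(\fp):\fp\in\Proj(R)\}$. Thus Grothendieck's Finiteness
Theorem for the ideal $R_+$ is a consequence of the above argument.
\end{note}

\section{\bf Singh's example revisited}\label{se}

\begin{ntn}\label{not2}
Let $A:=\Z[X,Y,Z]$, let $S:=A[U,V,W]$ be graded by degree in $U,V,W$, and
put $F:=XU+YV+ZW$ and $R':=S/FS$. Fix $d\ge3$, and set $m:=d-2$ and
$C:=H^3_{R'_+}(R')_{-d}$. We have $H^3_{R'_+}(R')\cong E/FE$, where
$E=H^3_{S_+}(S)$. So the pairing \eqref{pair} identifies $C$ with the
cokernel of
$$
\varphi:S_m^*\lra S_{m-1}^*,\qquad\varphi(\lambda)(g)=\lambda(Fg),
$$
where $S_j^*=\Hom_A(S_j,A)$.

Say that $\lambda\in S_j^*$ has \emph{weight} $a$ if it sends every
monomial of degree $j$ in $U,V,W$ to a form of degree $a$ in $X,Y,Z$. The
elements of weight $a\geq0$ form a free $\Z$-module of rank
$\binom{j+2}2\binom{a+2}2$. The map $\varphi$ raises weights by $1$. Let
$\varphi_a$ be its part from weight $a-1$ to weight $a$, and put
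$C_a:=\Coker\varphi_a$. Then $C=\bigoplus_{a\ge0}C_a$ is a graded
$A$-module, generated by the non-zero free $\Z$-module $C_0$.

The source and target of $\varphi_m$ both have rank
$\binom{m+2}2\binom{m+1}2$. Let $D\in\Z$ be its determinant, which is
defined up to sign.
\end{ntn}

\begin{lem}\label{square}
Let $k$ be a field. Then $D=0$ in $k$ if and only if $\binom mi=0$ in $k$
for some $i\in\{0,\dots,m\}$.
\end{lem}

\begin{proof}
In this proof we replace $\Z$ by $k$ in the definitions of $A$ and $S$.
Then $D=0$ in $k$ if and only if some non-zero $\lambda\in S_m^*$ of weight
$m-1$ vanishes on $FS_{m-1}$.

Suppose that $\binom mi=0$ in $k$. For $g\in S_m$, define
$$
\lambda(g):=X^{m-1}\cdot\Big(\text{coefficient of $V^{m-i}W^i$ in }
g\big({-(YV+ZW)/X},\,V,\,W\big)\Big).
$$
This map $S_m\to A[1/X]$ is $A$-linear and vanishes on $FS_{m-1}$, and
$\lambda(V^{m-i}W^i)=X^{m-1}\ne0$. It sends each monomial other than $U^m$
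to a form of degree $m-1$ in $A$, while
$$
\lambda(U^m)=(-1)^m\binom mi Y^{m-i}Z^i/X=0 .
$$
So $\lambda$ lies in $S_m^*$ and has weight $m-1$, whence $D=0$ in $k$.

Conversely, suppose that no $\binom mi$ is zero in $k$, and let $\lambda$
have weight $m-1$ and vanish on $FS_{m-1}$. Adjoin an indeterminate $T$,
and extend $\lambda$ linearly. Since
$$
V+TW\equiv-XU-(Y-1)V-(Z-T)W\pmod F,
$$
the polynomial
$$
G:=\lambda\big((V+TW)^m\big)=\sum_{i=0}^m\binom mi\lambda(V^{m-i}W^i)\,T^i
$$
lies in the ideal $(X,Y-1,Z-T)^m$. But $G$ has degree less than $m$ in
$X,Y,Z$, so it cannot vanish to order $m$ at the point $(0,1,T)$ unless it
is zero. Therefore $\lambda(V^{m-i}W^i)=0$ for all $i$. For $a+b+c=m$ it
follows that
$$
X^a\lambda(U^aV^bW^c)=\lambda\big((-YV-ZW)^aV^bW^c\big)=0 .
$$
Thus $\lambda=0$, and $D\ne0$ in $k$.
\end{proof}

We deduce the second main theorem of \cite{BKS}. Parts (iii)--(v) follow
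from part (ii) in the same way as they do there.

\begin{thm}\label{second}
Let $d\ge3$ and let $p$ be a prime number. Then
\begin{enumerate}
\item[(i)] $p\Z\in\Ass_\Z(H^3_{R'_+}(R')_{-d})$ if and only if
$p\in\Pi(d-2)$;
\item[(ii)] $\Ass_{R'_0}(H^3_{R'_+}(R')_{-d})=
\{(X,Y,Z)\}\cup\{(q,X,Y,Z):q\in\Pi(d-2)\}$;
\item[(iii)] the cardinality of this set is unbounded as $d$ varies;
\item[(iv)] $(p,X,Y,Z)$ belongs to this set for infinitely many $d$, and
fails to belong to it for infinitely many $d$;
\item[(v)] there is no $n_0$ such that
$\Ass_{R'_0}(H^3_{R'_+}(R')_n)\subseteq\Ass_{R'_0}(H^3_{R'_+}(R')_{n-1})$
for all $n\le n_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{square} for $\mathbb Q$ and for $\Z/p\Z$, we have
$D\ne0$, and $p$ divides $D$ if and only if $p\in\Pi(m)$. As $C_m$ is a
finite group of order $|D|$, it has $p$-torsion when $p\in\Pi(m)$.

Suppose that $p\notin\Pi(m)$, so that $\varphi_m$ is bijective modulo $p$.
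If $a<m$, then $\varphi_a$ is injective modulo $p$, because multiplication
by $X^{m-a}$ embeds its kernel modulo $p$ in that of $\varphi_m$. Hence
$C_a$ has no $p$-torsion: if $pv=\varphi_a(u)$, then $u=pu'$ for some $u'$,
and $v=\varphi_a(u')$. If $a\ge m$, then $C_a=pC_a$, because $C/pC$ is
generated in weight $0$ and vanishes in weight $m$. So the finitely
generated group $C_a$ is finite of order prime to $p$. Thus $C$ has no
$p$-torsion.

(ii) After $X$ is inverted, $R'_+$ is generated by two elements, so that
$C[1/X]=0$. The same is true for $Y$ and $Z$. Hence every prime in
$\Supp_AC$ is $(X,Y,Z)$ or has the form $(q,X,Y,Z)$ with $q$ a prime
number. The first of these does lie in the support, since
$C/(X,Y,Z)C=C_0$ is non-zero and free over $\Z$. It is minimal there, and
so it is associated to $C$. The prime $(q,X,Y,Z)$ is associated to $C$ if
and only if $(0:_Cq)\neq0$, since it is the only possible associated prime
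of this submodule. Now use (i).

(iii)--(v) Every prime divisor of $m=\binom m1$ belongs to $\Pi(m)$. On the
other hand, $p\notin\Pi(p^e-1)$ for all $e\in\N$, because in
characteristic $p$
$$
(1+T)^{p^e-1}=\frac{1+T^{p^e}}{1+T}=\sum_{i=0}^{p^e-1}(-T)^i .
$$
In view of (ii), these two facts give (iii) and (iv), and (v) follows
from (iv).
\end{proof}

\end{document}
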